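\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\title[Prime orders in the space Cremona group]{Prime orders in the space Cremona group and the two Klein threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic $0$ and let $\ell$ be a prime. We prove that $\Cr_3(k)$ has an element of order $\ell$ exactly when $[k(\zeta_\ell):k]\in\{1,2,3,4,6\}$. This answers a question of Serre in rank $3$ and characteristic $0$. For rationally connected threefolds the same restriction has exactly two exceptions, up to birational equivalence over $\bar k$: the Klein cubic, with $\ell=11$, and the Klein quartic threefold, with $\ell=61$.
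\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a field, let $\ell$ be a prime invertible in $k$, and put $t=[k(\zeta_\ell):k]$. A $k$-torus with a rational point of order $\ell$ has dimension at least $\varphi(t)$. Serre asked whether the Cremona group behaves in the same way: if $\Cr_r(k)$ has an element of order $\ell$, is $r\ge\varphi(t)$? See \cite[\S6]{S2}, and \cite{S1} for the case $k=\QQ$, $r\le3$. For $r=2$ the answer is yes, by Dolgachev and Iskovskikh \cite{DI} and Serre \cite{S2}. For $r=3$, finite subgroups are known to have bounded order over a number field \cite{PS}, and Zaitsev \cite{Za} has given an explicit bound over $\QQ$. Haution \cite{Ha} has obtained restrictions on elements of order $\ell^s$, $s\ge2$, in any rank.

We answer the question for $r=3$ in characteristic $0$.

\begin{theorem}\label{main}
Let $k$ be a field of characteristic $0$ and let $\ell$ be a prime. Then $\Cr_3(k)$ has an element of order $\ell$ if and only if $[k(\zeta_\ell):k]\in\{1,2,3,4,6\}$.
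\end{theorem}

The statement becomes false if rationality is weakened to rational connectedness, and the delicate value is $t=5$. We determine all the exceptions. It is convenient to allow any group scheme $G$ of order $\ell$ over $k$. The Galois group acts on its character group $\widehat G\cong\FF_\ell$ through a subgroup $H\subset\FF_\ell^*$, and we put $t(G)=|H|$. For the constant group, $t(G)=[k(\zeta_\ell):k]$.

\begin{theorem}\label{rc}
Let $k$ have characteristic $0$, and let $G$ act faithfully and birationally on a geometrically rationally connected threefold $X$ over $k$. Assume that $t(G)\notin\{1,2,3,4,6\}$. Then $5$ divides $t(G)$, and one of the following holds:
\begin{itemize}
\item[(i)] $\ell=11$, and $X_{\bar k}$ is birational to the cubic $\sum_{i\in\ZZ/5}x_i^2x_{i+1}=0$;
\item[(ii)] $\ell=61$, and $X_{\bar k}$ is birational to the quartic $\sum_{i\in\ZZ/5}x_i^3x_{i+1}=0$.
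\end{itemize}
\end{theorem}

For these two primes the exceptions occur whenever $t(G)=5$. Give $x_i$ the weight $(-2)^i$, respectively $(-3)^i$, and descend to $k$ using the cyclic permutation of the coordinates.

\begin{corollary}\label{complex}
Let $\ZZ/t$ act faithfully on $\ZZ/\ell$. The group $\ZZ/\ell\rtimes\ZZ/t$ embeds in $\Cr_3(\CC)$ if and only if $t\in\{1,2,3,4,6\}$.
\end{corollary}

We run the minimal model program equivariantly for $G$ and the Galois group together, as is done for surfaces in \cite{DI,S2}. We use Alexeev's program for pairs with a mobile boundary \cite{Al}, and we bound orbits in Reid's basket as Prokhorov does in \cite{P1}. Every non-trivial irreducible representation of $G$ has dimension $t(G)\ge5$, and we show that one of them occurs in some anticanonical system. We then choose a Gorenstein model whose anticanonical system is as \emph{small} as possible. The quadrics through this model and its fixed points force it to be a hypersurface in $\PP^4$.

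\section{Actions in small dimension}
Until the end of Section \ref{sec:main} we fix $G$ and $X$ as in Theorem \ref{rc}, and we assume:
\begin{itemize}
\item[$(*)$] $t=t(G)$ is $8$, $9$, $12$ or a prime $\ge5$; the group $\Gal(\bar k/k)$ is procyclic, and its order involves only primes dividing $t$.
\end{itemize}
Thus $\ell\equiv1\bmod t$ and $\ell\ge11$. Let $k'$ be the extension of $k$ of degree $t$, which splits $\widehat G$. Put $\Gamma=G(\bar k)\rtimes\Gal(\bar k/k)$. Points and subvarieties are geometric, and \emph{invariant} means $\Gamma$-invariant. A \emph{model} is a normal projective $G$-variety over $k$ equivariantly birational to $X$. We use the letter $X$ for models as well.

The characters of $G$ in a representation are called its \emph{weights}. Over $k$ they form an $H$-stable multiset. Hence a non-trivial irreducible representation has dimension $t$, and its weights form a coset $aH$. In particular, representations of dimension $<t$ are trivial.

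By $(*)$, every finite extension of $k$ has trivial Brauer group and trivial $H^1$ with values in $\widehat G$. So an invariant divisor class comes from a $G$-linearized sheaf. The linearization is unique over any field whose Galois group acts non-trivially on $\widehat G$.

\begin{lemma}\label{low}
Let $F\supset k$ be a field with $t(G_F)=t$.
\begin{itemize}
\item[(i)] $G_F$ lies in no connected linear $F$-group of rank $\le3$.
\item[(ii)] If $G$ acts non-trivially on a smooth projective curve of genus $\gamma$ over $F$, then either $\gamma=1$ and the action is free, or $2\gamma-2\ge2\ell$.
\item[(iii)] Every action of $G$ on a geometrically rational curve or surface over $F$ is trivial. So is every linear action on a threefold of minimal degree in a projective space.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This is Serre's argument \cite{S1}. The group $G$ would lie in every maximal torus of its connected centralizer, hence in an $F$-torus $T$. Since $\widehat T$ surjects onto $\widehat G$, some Galois element has an eigenvalue on $\widehat T$ of order divisible by $t$. Thus $\dim T\ge\varphi(t)\ge4$.

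(ii) The tangent weights at the fixed points are non-zero and form an $H$-stable multiset. So the number of fixed points is a multiple of $t$, and the Hurwitz formula gives the assertion.

(iii) Curves are covered by (ii). A $\Gamma$-minimal rational surface is a conic bundle or a del Pezzo surface (cf.\ \cite[Theorem 5]{DI}). In the first case apply (ii) to the base and then to the generic fibre. In the second case the automorphism group has rank $\le2$, and the order of its group of components has no prime factor $>7$; apply (i). The automorphism group of a threefold of minimal degree has rank $\le3$ and at most two components, so (i) applies again.
\end{proof}

\begin{lemma}\label{fib}
There is no invariant rational fibration of $X$ over a curve or a surface with uniruled general fibre. For an invariant rational fibration into curves of genus $\gamma$ one has $2\gamma-2\ge2\ell$.
\end{lemma}

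\begin{proof}
The base $B$ of such a fibration is geometrically rational. So $G$ acts trivially on $B$ and faithfully on the generic fibre, and $t(G_{k(B)})=t$. If the fibres are uniruled, pass to the relative maximal rationally connected fibration and apply Lemma \ref{low}(iii).

It remains to exclude a free action on a generic fibre of genus $1$. It would give a point of order $\ell$ on the Jacobian over $\bar k(B)$. As $X_1(\ell)$ has positive genus, the Jacobian is a constant elliptic curve $E$. A torsor under $E$ maps onto $E$, so $X_{\bar k}$ dominates $E$. This is absurd.
\end{proof}

We refer to \cite{Re} for terminal singularities and their baskets of points $\frac1r(1,-1,b)$. The symbol $2^43^6$ denotes a basket with four points of index $2$ and six of index $3$.

\begin{lemma}\label{orbit}
Let $X$ be a terminal model. It has no invariant point and no invariant rational curve or surface. The length of the $\Gamma$-orbit of a point $x$ of index $r$ is divisible by $\ell$, or by $t/e$ for a divisor $e$ of $t$ such that
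\[
e\le3\ \text{ if } r=2,\qquad e\le2\ \text{ if } r\ge3,\qquad e=1\ \text{ if } b\not\equiv\pm1 \bmod r.
\]
\end{lemma}

\begin{proof}
Suppose that $G$ fixes $x$, and put $e=t(G_{k(x)})$. The length of the orbit is divisible by $t/e$. If $e>1$, then $\OO(rK_X)$ has a $G$-invariant local generator over $k(x)$. So $G\times\mu_r$ acts on the index one cover over $k(x)$. The tangent space of the cover has dimension $\le4$, and $G$ acts non-trivially on one of its $\mu_r$-eigenspaces. That eigenspace has dimension $\ge e$.

By Mori's classification, the $\mu_r$-weights are among $(1,-1,b,0)$, or are $(1,1,3,2)$ with $r=4$. This gives the bounds. It also gives $e\le4<t$ for every $r$, so no point is invariant. Finally, $G$ cannot fix an invariant curve or surface pointwise, since the generic normal space has dimension $<t$. Now use Lemma \ref{low}(iii).
\end{proof}

\section{Fano models}
A \emph{Fano model} is a terminal model with $-K_X$ ample, on which every invariant Weil divisor is $\QQ$-Cartier and numerically proportional to $K_X$. By Lemma \ref{fib}, every equivariant Mori fibre space birational to $X$ is a Fano model.

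For a terminal model with $-K_X$ nef and big, put $d=(-K_X)^3$ and $h_m=h^0(-mK_X)$. Reid's formulas \cite{Re} read
\begin{gather}
h_m=\frac{m(m+1)(2m+1)}{12}\,d+2m+1-\sum\sum_{j=1}^m\frac{\overline{jb}\,(r-\overline{jb})}{2r},\label{RR}\\
-K_X\cdot c_2=24-\sum\Bigl(r-\frac1r\Bigr).\label{c2}
\end{gather}
The unlabelled sums run over the basket, and the bar is the residue modulo $r$. If the basket has $N$ points, all with $b\equiv\pm1$, then
\begin{equation}\label{h12}
d=2h_1-6+\sum\Bigl(1-\frac1r\Bigr),\qquad h_2=5h_1+N-10.
\end{equation}

\begin{proposition}\label{fano}
Let $X$ be a Fano model.
\begin{itemize}
\item[(i)] If $\Delta\equiv-K_X$ is an invariant effective $\QQ$-divisor, then $(X,\Delta)$ is log canonical.
\item[(ii)] There is no invariant pencil with irreducible general member $F\equiv-cK_X$, $c\le1$. Hence $\dim H^0(B)^G\le1$ for every linearized Weil divisor $B\equiv-cK_X$ with $c\le1$.
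\item[(iii)] $d\le3\bigl(24-\sum(r-1/r)\bigr)$, and \eqref{h12} holds.
\item[(iv)] If $t$ is odd, then $H^0(-K_X)^G=0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Otherwise $(X,c\Delta)$ is log canonical but not klt for some $c<1$. Since $-(K_X+c\Delta)$ is ample, there is a unique minimal log canonical centre, and it is of Fano type \cite{Am,Ka3}. It is invariant, and it is a point or a rational variety. This contradicts Lemma \ref{orbit}.

(ii) The base of the pencil is $\PP^1_k$ with trivial $G$-action, so we may take $F$ invariant. By Lemma \ref{fib}, $F$ is not uniruled. The surface $F$ is Cohen--Macaulay, and adjunction on the minimal resolution of its normalization shows that $c=1$ and that $F$ is normal with Du Val singularities. Kawamata--Viehweg vanishing gives $H^1(\OO_F)=0$. So $F$ is a K3 or an Enriques surface. The group $G$ acts faithfully on $F$ and trivially on the line $H^0(2K_F)$. We obtain a symplectic automorphism of order $\ell\ge11$ of a K3 surface, which is impossible \cite{Ni}.

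(iii) The tangent sheaf is semistable with respect to $-K_X$. Indeed, a maximal destabilizing subsheaf would be an invariant foliation with algebraic, rationally connected leaves \cite{KST}, against Lemma \ref{fib}. The Bogomolov inequality $d\le-3K_X\cdot c_2$ (see \cite{Ka1}) and \eqref{c2} give the first assertion. In particular $\sum(r-1/r)<24$. Points with $b\not\equiv\pm1$ have $r\ge5$ and come at least five at a time, so there are none.

(iv) Suppose that $S\in|-K_X|$ is invariant. By (i) there is an equivariant dlt modification $(Y,D)$ of $(X,S)$, with $D$ reduced and $K_Y+D\sim0$. The sequence $0\to\omega_Y\to\OO_Y\to\OO_D\to0$ shows that $D$ is connected and $\chi(\OO_D)=2$. This number is the alternating sum of $\chi(\OO)$ over the strata of $D$. By adjunction there are two possibilities (cf.\ \cite{KX}).

In the first, $D$ has no triple points. The double curves are elliptic, and each component is rational, is a K3 surface, or has $\chi(\OO)=0$. So there are one or two components with $\chi(\OO)\ne0$. They are invariant, since $\Gamma$ has odd order. This is excluded by Lemma \ref{orbit} and by the argument in (ii).

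In the second, all strata are rational and the double curves form a cycle on each component. The dual complex is then a closed connected surface of Euler characteristic $2$. A finite group of odd order acting on a sphere has a fixed point. So some stratum is invariant, against Lemma \ref{orbit} applied to a resolution of $Y$.
\end{proof}

Suppose that an irreducible curve $C$ of geometric genus $\gamma$ lies in the base locus of a mobile system $M\equiv-mK_X$. The log canonical threshold of $M$ at the generic point of $C$ is at most $2$. Subadjunction \cite[Theorem 8.6.1]{Ko} therefore gives
\begin{equation}\label{genus}
2\gamma-2\le(2m-1)(-K_X\cdot C).
\end{equation}

\begin{lemma}\label{inv}
Let $X$ be a Fano model, let $m\ge2$, and suppose that $h=\dim H^0(-mK_X)^G>m$. Then either $2\ell(h-2)\le m^2(2m-1)d$, or $h\ge4$ and $\ell(h-3)\le m^3d$.
\end{lemma}

\begin{proof}
The $G$-invariant sections map $X$ onto a subvariety of $\PP^{h-1}$ of some dimension $\delta$ and of degree $\ge h-\delta$. If $\delta=1$, a general member contains at least $m$ fibres of a pencil, against Proposition \ref{fano}(ii). If $\delta=2$, a component $C$ of a general fibre satisfies $(h-2)(-K_X\cdot C)\le m^2d$, and we apply \eqref{genus} and Lemma \ref{fib}. If $\delta=3$, the map has degree at least $\ell$, which gives the second alternative.
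\end{proof}

A linear system given by a non-trivial irreducible representation $V$ of $G$ will be called \emph{cyclotomic}. By Lemma \ref{low}(iii) it has three-dimensional image. We keep the letter $V$ for its mobile transform on other models. We call $V$ \emph{small} if $K+V$ is not pseudo-effective on a smooth model on which $V$ is free. We shall use the following standard facts about pairs with mobile boundary \cite[\S1]{Al}, in their equivariant form.
\begin{itemize}
\item[(A)] If $K+\lambda V$ is not pseudo-effective on such a smooth model, the minimal model program gives a Fano model $X$ with $(X,\lambda V)$ terminal and $-K_X\equiv cV$, $c>\lambda$.
\item[(B)] If it is pseudo-effective, and $K_X+\lambda V\equiv0$ on a model $X$, then $(X,\lambda V)$ is canonical. It then has a crepant modification $(Y,\lambda V)$ which is terminal.
\item[(C)] If $(Y,V)$ is terminal, the base locus of $V$ is a finite set of smooth points of $Y$, at which $V$ has multiplicity one. In particular $V$ is Cartier, nef and big.
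\end{itemize}

\section{Anticanonical sections}

\begin{proposition}\label{exist}
There is a Fano model $X$ such that $G$ acts non-trivially on $H^0(-K_X)$.
\end{proposition}

\begin{proof}
Assume the contrary, and let $X$ be any Fano model. By Proposition \ref{fano}, $h_1=0$ if $t$ is odd, and $h_1\le1$ if $t$ is even. The basket satisfies Lemma \ref{orbit} and
\[
\sum(r-1/r)<24,\qquad \sum(1-1/r)>6-2h_1.
\]
If some index is at least $3$, these conditions leave the following cases. The last column is computed from \eqref{RR}.
\[
\begin{array}{c|c|c|c|c|c}
t&\text{basket}&h_1&d&m&h_m\\ \hline
8&2^43^4&1&2/3&2&3\\
8&3^8&1&4/3&2&3\\
8&2^44^4&1&1&2&3\\
8&2^83^4&1&8/3&2&7\\
8&2^83^4&0&2/3&3&5\\
12&2^43^6&1&2&2&5\\
12&4^6&1&1/2&4&9
\end{array}
\]
In each row $m<h_m<t$. So all sections of $-mK_X$ are $G$-invariant, and both alternatives of Lemma \ref{inv} fail.

Thus the basket is $2^N$ with $N\le15$. By \eqref{h12}, $h_2\ge3$ and $d\le(h_2-2)/2$. By Lemma \ref{inv}, $G$ acts non-trivially on $H^0(-2K_X)$, so $h_2\ge t$. But $h_2\le5$ for odd $t$, $h_2\le7$ for $t=8$, and $h_2\le10$ for $t=12$. Hence $t=5$, and \emph{every} Fano model has
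\[
N=15,\qquad d=3/2,\qquad (h_1,\dots,h_5)=(0,5,10,24,41).
\]
Put $R_m=H^0(-mK_X)$ and $V=R_2$. Normalize $\widehat G\cong\FF_\ell$ so that $V_{k'}$ has a basis $x_u$, $u\in H$, with $x_u$ of weight $u$. We reach a contradiction in five steps.

\smallskip
\emph{Step 1. The system $V$ is mobile and $(X,\frac12V)$ is canonical.} Let $B\equiv-jK_X$ be a $\QQ$-Cartier Weil divisor on $X_{\bar k}$. Since $-2K_X\cdot B^2=3j^2$ is an integer, so is $j$. If $j=1$, Riemann--Roch gives $h^0(B)\le1+\frac34+\frac18$, because the local terms at points of index $2$ are non-positive. Thus
\begin{equation}\label{one}
B\equiv-K_X\ \Longrightarrow\ h^0(B)\le1.
\end{equation}
So no Fano model carries a mobile system $\equiv-jK$ with $j<2$. Now apply (A) and (B).

\smallskip
\emph{Step 2. No point of index $2$ is a base point of $V$.} Over such a point there is a divisor of discrepancy $\frac12$ \cite{Ka2}. If the point is a base point of the Cartier system $V$, this divisor is crepant for $(X,\frac12V)$. It therefore appears on the modification $Y$ of (B). The class $-2K_Y\sim V$ is big and mobile. After flops for the pair $(Y,\frac12V)$ we may assume that $-K_Y$ is nef.

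We have $H^0(-mK_Y)\subset R_m$, with equality for $m=1,2$ and strict inclusion for large even $m$. By \cite{KMMT} and \eqref{c2}, the basket of $Y$ has $\sum(r-1/r)\le24$. It does not consist of five points $\frac15(1,-1,2)$, since \eqref{RR} would then give $h^0(-K_Y)>0$. So \eqref{h12} applies to $Y$ and gives $N=15$. By Lemma \ref{orbit} the basket of $Y$ is $2^{15}$. Then $Y$ and $X$ have the same numbers $h_m$, a contradiction.

\smallskip
\emph{Step 3. The base scheme of $V$ is empty or consists of five reduced smooth points.} There are no $G$-invariants in $V$ or in $S^2V$. So the image of $X$ in $\PP^4$ has degree at least $3$, and the moving part of the intersection of two general members has anticanonical degree at least $\frac32$.

An orbit of base curves would have anticanonical degree at least $5$. If it has five or more components, this follows from Step 2. If it is a single curve, then $G$ acts on it non-trivially. By Lemma \ref{low}(ii), either the action on its normalization is free and the degree is divisible by $\ell$, or \eqref{genus} shows that the degree is at least $8$. Since $-K_X\cdot V^2=6$, there are no base curves.

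As $V^3=12$, the multiplicities of the base ideal add up to at most $9$. Orbits of points have length $5$ or at least $11$, and the assertion follows.

\smallskip
\emph{Step 4. There is no non-trivial relation $x_uy=x_vy'$ with $u\ne v$ and $y,y'\in R_3\otimes k'$.} Since $R_1=0$, it suffices to show that the divisors $S_u,S_v$ of $x_u,x_v$ have no common component. For any $G$-invariant divisor $B$ over $k'$, the sum of its five conjugates is $\equiv-jK_X$. Hence $5V^2\cdot B=6j$, and $6$ divides $V^2\cdot B$.

Suppose that the common part $B$ of $S_u$ and $S_v$ is non-zero. Then $V^2\cdot B=6$. Let $\tau\in\Gal(k'/k)$ take $S_u$ to $S_v$. We have $\tau B\ne B$ because $V$ is mobile, and so $S_v=B+\tau B$. The divisors $\tau^iB+\tau^{i+1}B$ are all linearly equivalent. Hence so are the five distinct divisors $\tau^iB$. This contradicts \eqref{one}.

\smallskip
\emph{Step 5. Such a relation exists.} Twist the Koszul complex of $V$ by $-5K_X$. By vanishing and Serre duality, its equivariant Euler characteristic is
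\begin{equation}\label{koszul}
R_5-V\otimes R_3-S^2V^*+R_4^*.
\end{equation}
It is also a sum of contributions from the base points.

At a base point, let $w$ be the weight of a local generator of $-K_X$. Number the elements of $H$ so that $x_{u_1},x_{u_2},x_{u_3}$ give local coordinates. These have weights $u_i-2w$, whose sum is $-w$. Hence $u_1+u_2+u_3=5w$ and $u_4+u_5=-5w$. As $-1\notin H$, we have $w\ne0$. The contribution of the point is
\[
[5w]\,(1-[u_4-2w])\,(1-[u_5-2w]),
\]
where $[a]$ denotes the character of weight $a$. Its positive terms have the non-zero weights $5w$ and $-4w$. So the trivial character has multiplicity $\le0$ in \eqref{koszul}.

Let $\mu\le2$ be the multiplicity of $V^*$ in $R_3$. Since $\dim R_4^G\equiv24\bmod5$, we get $\dim R_5^G\le5\mu-4$. Therefore the kernel $U$ of $V\otimes R_3\to R_5$ has $\dim U^G\ge4$. It also has $\dim U\ge50-41=9$.

It follows that $\mu\ne0$. If $\mu=1$, then $U^G$ has codimension $\le1$ in the span of five tensors $x_u\otimes y_u$, so it contains a relation with at most two terms. The same holds if $\mu=2$ and $U=U^G$. Finally, let $\mu=2$, and let $U$ contain a vector of weight $w\ne0$. Its terms correspond to solutions of $u-v=w$ in $H$. Different solutions have different ratios $u/v\neq1$, and mutually inverse ratios would force $-1\in H$. So again there are at most two terms. This contradicts Step 4.
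\end{proof}

\section{Quadrics and the Klein threefolds}
Let $Z\subset\PP(W^*)$ be an equivariantly embedded model, and let $Q\subset S^2W$ be the space of quadrics through $Z$. Suppose that the coordinates have distinct weights, and let $P\in Z$ be the coordinate point at which $x\ne0$. A quadric of a given weight has at most one monomial divisible by $x$. Hence a coordinate $y$ can give a tangent direction at $P$ only if $xy$ occurs in no element of $Q$. The converse holds if $Q$ generates the ideal of $Z$.

Suppose that the embedding is anticanonical, with the weights now arbitrary. Let $P$ be a smooth $G$-fixed point at which a coordinate of weight $a$ is non-zero, and let the tangent directions correspond to coordinates of weights $w_1,w_2,w_3$. The local coordinates have weights $w_i-a$, and their sum is $-a$. Thus
\begin{equation}\label{tangent}
w_1+w_2+w_3=2a.
\end{equation}

\begin{proposition}\label{klein}
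Let $Z\subset\PP(W^*)$ be a projectively normal model of one of the following two kinds:
\begin{itemize}
\item[(a)] a Gorenstein canonical Fano threefold embedded by $-K_Z$;
\item[(b)] a terminal del Pezzo threefold embedded by $-\frac12K_Z$.
\end{itemize}
Suppose that $W=V\oplus k^\epsilon$ with $V$ cyclotomic and $\epsilon\le1$, and that $\epsilon=0$ in case \textup{(b)} and for odd $t$. Then $t=5$, and \textup{(i)} or \textup{(ii)} of Theorem \ref{rc} holds.
\end{proposition}

\begin{proof}
By Riemann--Roch, $\dim Q=\binom{\dim W-4}{2}$ in case (a). In case (b), $\dim Q=(t-2)(t-5)/2$ and $t\le11$. Let $x_u$, $u\in H$, be Galois conjugate coordinates of weights $u$, and let $z$ be the coordinate of weight $0$ if $\epsilon=1$.

\smallskip
\emph{Suppose that $t$ is even.} The space $Q$ contains no monomial, so $\dim Q^G\le t/2+\epsilon-1$. Write $\dim Q=\dim Q^G+jt$. Case (a) with $t=8$, $\epsilon=0$ is then impossible, and the other cases are
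\[
(t,\epsilon,\dim Q^G,j)=(8,0,1,1),\ (8,1,2,1),\ (12,0,4,2),\ (12,1,0,3).
\]
The group $G$ has a fixed point on $Z$, since $\chi(\OO_Z)=1$. If $\epsilon=1$, it has one on the surface $z=0$, whose $\chi(\OO)$ is $2$. Hence $Z$ contains the coordinate points of all the $x_u$, and no $x_u^2$ occurs in $Q$.

We claim that $Q$ contains no binomial of non-zero weight. The ratios of the coordinates generate an $H$-lattice $\Lambda\subset\bar k(Z)^*/\bar k^*$. The weight map $\Lambda\to\widehat G$ is onto, so a faithful character $\psi\colon H\to\CC^*$ occurs in $\Lambda\otimes\CC$. It occurs only once in the permutation module spanned by the coordinates. Hence the substitution $x_u\mapsto\psi(u)$, $z\mapsto0$ turns every binomial relation into an additive relation in $\CC$.

A non-zero sum of two complex numbers of modulus $1$ determines them. So the only possible binomials are the conjugates of $zx_1-cx_\rho x_{\rho^{-1}}$, with $\rho$ of order $6$. In that case $(t,\epsilon)=(12,1)$. Two of these conjugates imply that $z^2$ is proportional to $x_{\rho^2}x_{\rho^{-1}}$ on $Z$, whereas $Q^G=0$. This proves the claim.

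The square-free quadratic monomials of non-zero weight form $t/2-1+\epsilon$ Galois orbits. By the claim, at least $j+2$ of them occur in $Q$. In all four cases at most one orbit is missing, and a missing orbit accounts for at most two tangent directions at the coordinate point $P$ of $x_1$. So $x_{-1}$ must give a tangent direction. This means that $Q^G=0$ and $(t,\epsilon)=(12,1)$. Moreover $P$ is smooth, with tangent directions $x_{-1},x_u,x_{1/u}$ for some $u\ne\pm1$. By \eqref{tangent}, $u+u^{-1}=3$. But $(u+u^{-1})^2\in\{0,1,3\}$, a contradiction.

\smallskip
\emph{Suppose that $t$ is odd.} Then $(S^2V)^G=0$, so $t$ divides $\dim Q$. This forces $t=5$. Thus $Z$ is a cubic or a quartic in $\PP^4$. Renumber the coordinates so that $x_i$ has weight $h^i$, where $h$ generates $H$. The equation of $Z$ has weight $0$, and its set of monomials is stable under the cyclic shift.

Put $\zeta=\zeta_5$. A monomial $\prod x_i^{n_i}$ has weight $0$ if and only if $\nu=\sum n_i\zeta^i$ lies in the prime ideal $(\ell,\zeta-h)$ of $\ZZ[\zeta]$. Up to shifts and Galois conjugation, the values of $\nu$ in degree $3$ are
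\[
3,\quad 2+\zeta,\quad 1+\zeta+\zeta^2,
\]
of norms $81,11,1$. In degree $4$ they are
\[
4,\quad 3+\zeta,\quad 2+2\zeta,\quad 2+\zeta+\zeta^2,\quad 2+\zeta+\zeta^4,\quad 1+\zeta+\zeta^2+\zeta^3,
\]
of norms $256,61,16,11,1,1$. Exactly one conjugate of an element of norm $\ell$ lies in a given prime above $\ell$. So the monomials of the equation form a single cyclic orbit. After renumbering and rescaling over $\bar k$, the equation becomes
\[
\sum x_i^2x_{i+1}\quad\text{or}\quad\sum x_i^2x_{i+1}x_{i+2}\quad(\ell=11),\qquad\sum x_i^3x_{i+1}\quad(\ell=61).
\]
The first two hypersurfaces are birational (cf.\ \cite{CKM}). Indeed, the substitution $y_i=x_ix_{i+1}x_{i+2}$ is birational because $1+\zeta+\zeta^2$ is a unit, and
\[
\sum y_i^2y_{i+3}=x_0x_1x_2x_3x_4\sum x_i^2x_{i+1}x_{i+2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{small}
If there is a small cyclotomic system, then $t=5$ and \textup{(i)} of Theorem \ref{rc} holds.
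\end{proposition}

\begin{proof}
By (A) and (C) there are a Fano model $X$ and a cyclotomic system $V\subset|A|$, with $A$ Cartier and $-K_X\equiv cA$, $c>1$. A general $S\in V$ is a smooth del Pezzo surface in the smooth locus of $X$, and $-K_S\equiv(c-1)A|_S$.

Suppose that $c<2$, and put $B=-K_X-A$. Vanishing gives $H^1(B-A)=0$, so $h^0(B)\ge h^0(-K_S)\ge2$. By Proposition \ref{fano}(ii), $|B|$ contains a cyclotomic system. Since $-(K_X+2B)$ is ample, we can apply (A) to this system with $\lambda=2$. So we may assume that $c\ge2$.

If $c>2$, then $(S,A|_S)$ is $(\PP^2,\OO(1))$, $(\PP^2,\OO(2))$ or $(\PP^1\times\PP^1,\OO(1,1))$. As $H^1(\OO_X)=0$, the system $|A|$ is free and $h^0(A)=A^3+3$. Its image is a threefold of minimal degree, against Lemma \ref{low}(iii).

So $c=2$. The map $H^0(K_X+2A)\to H^0(\OO_S)$ is onto, whence $-K_X\sim2A$. Thus $X$ is a del Pezzo threefold, and $t\le h^0(A)=A^3+2\le11$. In particular $A^3\ge3$, so $A$ gives a projectively normal embedding \cite{Fu}. By Proposition \ref{fano}(i), $H^0(A)^G=0$. If $H^0(A)\ne V$, then $t=5$ and $A^3=8$. But then $X_{\bar k}\cong\PP^3$ \cite{Fu}, against Lemma \ref{low}(i). Hence Proposition \ref{klein}(b) applies, and $X$ is a cubic.
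\end{proof}

\section{The main theorem}\label{sec:main}
Until the proof of Theorem \ref{rc} we assume that no cyclotomic system is small. By (B), every cyclotomic subsystem of an anticanonical system then gives a canonical pair.

Apply this to the model of Proposition \ref{exist}, and take the modification $Y$ of (B). By (C), $-K_Y$ is Cartier, nef and big. Its anticanonical model $Z$ is a Gorenstein canonical Fano threefold, and $G$ acts non-trivially on $W=H^0(-K_Z)$. Among all models with these two properties, \emph{choose $Z$ with $\dim W$ minimal}.

Running the minimal model program on a terminalization of $Z$, we get a Fano model $X$ with $W\subset H^0(-K_X)$. For $M=W$, and for any cyclotomic $M\subset W$, the pairs $(X,M)$ and $(Z,M)$ have the same discrepancies. By Proposition \ref{fano},
\[
\dim W=nt+\epsilon,\qquad\epsilon=\dim W^G\le1,\qquad\epsilon=0\text{ for odd }t.
\]

\begin{lemma}\label{minimal}
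The system $W$ gives a projectively normal embedding of $Z$, and the ideal of $Z$ is generated by quadrics if $n\ge2$. The base locus of any cyclotomic $V\subset W$ is a finite set of smooth points of $Z$, at which $V$ has multiplicity one.
\end{lemma}

\begin{proof}
We use the standard description of anticanonical maps of Gorenstein canonical Fano threefolds (see \cite{CPS}). If $W$ had base points, its image would be a surface. If $W$ were free but not very ample, its image would be a threefold of minimal degree. Both are excluded by Lemma \ref{low}, so $W$ gives a projectively normal embedding. If $\dim W\ge10$ and the ideal is not generated by quadrics, the quadrics cut out a four-dimensional scroll. Its ruling gives an invariant pencil of cubic surfaces, against Lemma \ref{fib}.

Let $f\colon Y\to Z$ be the modification (B) of $(Z,V)$. By minimality, $H^0(-K_Y)=W$. Since $W$ is free, $K_Y=f^*K_Z$, and so the transform of $V$ is $f^*V$. By (C) the preimage of the base locus of $V$ is finite. Hence $f$ is an isomorphism over this locus, and (C) gives the assertion.
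\end{proof}

\begin{lemma}\label{two}
None of the following occurs:
\begin{itemize}
\item[(a)] $n=2$ and $t\in\{5,7,9\}$;
\item[(b)] $n=2$, $t=8$, $\epsilon=1$, $Z$ is terminal, and the two cyclotomic summands of $W$ are not isomorphic.
\end{itemize}
\end{lemma}

\begin{proof}
Put $d=(-K_Z)^3$, so that $(t,d)$ is $(5,14)$, $(7,22)$, $(9,30)$ or $(8,28)$. For $t=7,9$ the number $\dim Q=\binom{2t-4}2$ is not divisible by $t$. Hence $(S^2W)^G\ne0$, so the two summands are dual to each other and are not isomorphic.

\smallskip
\emph{Isomorphic summands.} Here $t=5$ and $W_{k'}=\bigoplus_{u\in H}W_u$, with $W_u$ of dimension $2$ and weight $u$. Let $h$ generate $H$, and put $\phi=h+h^{-1}$, $\phi'=h^2+h^{-2}$. These are the roots of $T^2+T-1$. We have $\phi^5=5\phi-3$, so $\phi H\ne\phi'H$. The space $S^2W$ is the sum of the blocks
\[
S^2W_u,\qquad W_{uh}W_{u/h},\qquad W_{uh^2}W_{u/h^2},
\]
of weights $2u$, $\phi u$, $\phi'u$. As $Q$ contains no reducible quadric, it meets these blocks in dimension at most $0$, $1$, $1$. Since $\dim Q=15$, the coset $2H$ equals one of the other two. Replacing $h$ by $h^2$ if necessary, we get $5\phi-3=32$. Thus $\phi=7$ and $\ell=11$, and the blocks of the third kind are whole weight spaces.

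Consider the line on which all coordinates outside $W_1$ vanish. It meets $Z$, because $G$ has a fixed point. It lies in $Z$ or meets $Z$ in at most two points, so by $(*)$ it contains a $k'$-point $P$ of $Z$. Some cyclotomic subsystem vanishes at $P$, so $P$ is smooth. The spaces $W_1W_{h^{\pm1}}$ are blocks of the third kind. Hence there are tangent directions at $P$ of weights $h$ and $h^{-1}$. By \eqref{tangent} the third has weight $2-7=6$, which is not in $H=\{1,3,4,5,9\}$. This is a contradiction.

\smallskip
\emph{Non-isomorphic summands.} Let $x_u,y_u$, $u\in H$, be Galois conjugate coordinates of weights $au,bu$. If $\epsilon=1$, denote the coordinate of weight $0$ by $y_0$; its coordinate point is not on $Z$, by Lemma \ref{orbit}. Each fixed point is a coordinate point and a base point of one of the two summands, hence is smooth.

We may assume that $Z$ contains the coordinate point $P$ of $x_1$. If some $x_u$ gave a tangent direction at $P$, the line joining the two coordinate points would lie on every quadric of $Q$. It would be a base curve of the second summand, against Lemma \ref{minimal}. So the tangent directions are $y_{u_1},y_{u_2},y_{u_3}$, with distinct $u_i\in H\cup\{0\}$.

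Let $s,p,r$ be the elementary symmetric functions of the $u_i$, and let $\bar s$ be the sum of the inverses of the non-zero $u_i$. If $r\ne0$, then $p=r\bar s$. By \eqref{tangent}, $bs=2a$, so $s\ne0$. The local coordinates at $P$ have weights $b(u_i-s/2)$. Up to powers of $b$, their elementary symmetric functions are
\[
e_1=-\frac s2,\qquad e_2=p-\frac{s^2}4,\qquad e_3=r-\frac{ps}2+\frac{s^3}8.
\]

Apply the holomorphic Lefschetz formula to the pullback of $-mK_Z$ on an equivariant resolution of $Z$. Expand it in powers of $1-\zeta_\ell$ and reduce modulo $1-\zeta_\ell$. This gives
\[
h^0(-mK_Z)\equiv\frac{m(m+1)(2m+1)}{12}\sum\frac{e_1^3}{e_3}+\frac{2m+1}{24}\sum\frac{e_1e_2}{e_3}\pmod\ell,
\]
with sums over the fixed points. Hence in $\FF_\ell$
\begin{equation}\label{bott}
\sum e_1^3/e_3=d,\qquad\sum e_1e_2/e_3=24.
\end{equation}

Suppose first that $Z$ also contains the coordinate point of $y_1$. The monomials $x_1y_u$ and $x_{1/u}y_1$ are conjugate, so \eqref{tangent} at that point gives $a\bar s=2b$. Thus $s\bar s=4$. If $u_3=0$, this forces $u_1=u_2$; so $r\ne0$. Put $\xi=s^3/8r$. The contributions of $P$ to \eqref{bott} are $\xi/(1-\xi)$ and $(\xi-2)/(\xi-1)$. Those of the other point are obtained by replacing $\xi$ with $1/\xi$. Therefore $d=-t$ and $24=3t$ in $\FF_\ell$. In none of the four cases do $d+t$ and $24-3t$ have a common prime factor $\ge11$.

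So the fixed points are the $t$ conjugates of $P$, and \eqref{bott} becomes
\[
(24-t)s^3=8dr,\qquad(24-t)ps=2(24+d)r.
\]
Since $\ell\equiv1\bmod t$, the number $24-t$ is prime to $\ell$. So $r\ne0$, and
\begin{equation}\label{eqs}
(24-t)s^3=8dr,\qquad(24-t)s\bar s=2(24+d).
\end{equation}
These equations are unchanged when $J=\{u_1,u_2,u_3\}$ is multiplied by an element of $H$. Call $J$ \emph{symmetric} if it can be made equal to $\{1,u,u^{-1}\}$ in this way. In that form $r=1$ and $s=\bar s$. For $t=7,9$ we also know that $-s/2=-a/b\in H$.

If $t=5$, then $J$ is symmetric and $s^2=4$. So $u+u^{-1}$ is $1$ or $-3$, and neither is a root of $T^2+T-1$.

If $t=7$, then $17s^3=176r$ and $17s\bar s=92$. For symmetric $J$ we get $23s=44$, so $\ell$ divides $92\cdot23^2-17\cdot44^2=2^2\cdot3\cdot13\cdot101$. No factor is $1$ modulo $7$. Otherwise we may take $J=\{u,u^2,u^4\}$. Then $r=1$, $s\bar s=2$ and $s^3=2-s$. The equations give $\ell=29$ and $s=7$. But $-s/2=11$ and $11^7=12\ne1$ in $\FF_{29}$.

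If $t=9$, we may take $s=-2$. Then $r=-\frac12$, and $r^9=1$ gives $\ell=19$. By \eqref{eqs}, $r=9$ and $p=-2$. So the $u_i$ are the roots of
\[
T^3+2T^2-2T-9=(T-7)(T^2+9T+4).
\]
The quadratic factor has discriminant $8$, which is not a square modulo $19$.

If $t=8$, then $s^3=14r$ and $2s\bar s=13$. A triple that is not symmetric has $s\bar s=1$ or $3$. This gives $\ell=11$ or $7$, and neither is $1$ modulo $8$. The same applies to a symmetric triple with $u$ of order $4$. If $u$ has order $8$, then $(s-1)^2=2$ and $13s=28$. So $\ell$ divides $13^3-2\cdot28^2=17\cdot37$. Thus $\ell=17$ and $s=10$; but $9^2\ne2$ in $\FF_{17}$.
\end{proof}

\begin{proposition}\label{n1}
We have $n=1$.
\end{proposition}

\begin{proof}
Suppose that $n\ge2$. By Lemma \ref{two}, $n\ge3$ if $t=5$. We work on the Fano model $X$, which has $h_1\ge nt$.

\smallskip
\emph{Suppose that $X$ is not Gorenstein.} Proposition \ref{fano}(iii) gives
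\[
\sum(3r+1-4/r)\le78-2nt.
\]
Together with Lemma \ref{orbit}, this leaves the following baskets.
\[
\begin{array}{c|c|c|c|c|c}
t&5&7&8&9&12\\ \hline
\text{basket}&2^5,\ 3^5&2^7&2^4,\ 2^8,\ 3^4&2^3,\ 2^6&2^4,\ 2^6
\end{array}
\]
Let $x$ be a point of index $r>1$, with orbit of length $m$. It is fixed by $G$. Let $E$ be a divisor over $x$ of discrepancy $1/r$ \cite{Ka2}.

If $r=2$, the fibre of $\OO(-K_X)$ at $x$ has dimension $3$, and a section vanishing in this fibre has multiplicity $>\frac12$ along $E$. At a point $\frac13(1,1,2)$, multiplicity $>\frac13$ amounts to two linear conditions. So if $3m<nt$, respectively $2m<nt$, some cyclotomic $V\subset W$ gives a non-canonical pair $(X,V)$. This is impossible. For $t=9$ note that $m=3$, by $(*)$. The only case left is that of a single orbit of $m=t$ points of type $\frac12(1,1,1)$, each defined over $k'$.

Blow up these points, obtaining $\widetilde X$, and let $\Pi\cong\PP^2$ be one of the exceptional divisors. Then $W\subset H^0(-K_{\widetilde X})$ restricts to $H^0(\Pi,\OO(1))$.

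We claim that every cyclotomic $V\subset W$ restricts with rank at least $2$. Rank $0$ would make $(X,V)$ non-canonical. If the rank is $1$, then $V$ has a base line in $\Pi$, and its blow-up gives a divisor of discrepancy $0$ for $(Z,V)$. By Lemma \ref{minimal}, the centre of this divisor on $Z$ is not in the base locus of $V$. So it has discrepancy $0$ for $(Z,W)$ as well, which means that $W$ vanishes on the line. Then $W$ restricts with rank $1$. As $n\ge2$, some cyclotomic subsystem restricts with rank $0$. This proves the claim.

A $G$-eigenfunctional on $H^0(\Pi,\OO(1))$ over $k'$, together with its conjugates, cuts out a subrepresentation of $W$ of codimension $\le t$. So the claim implies that $n=2$, and that the non-trivial part of $W$ surjects onto $H^0(\Pi,\OO(1))$. It also implies that the two summands are isomorphic, since their ranks would otherwise add up to $3$. Thus for each non-zero weight $w$ of $W$ there is a line $\Lambda_w\subset\PP(W^*)$ on which all coordinates of other weights vanish.

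Let $\alpha_1,\alpha_2,\alpha_3$ be the weights of eigencoordinates on the index one cover of $x$. The weights of $H^0(\Pi,\OO(1))$ are $w_i=\alpha_i-\sum\alpha_j$, and they are non-zero. At the coordinate point $P_i\in\Pi$, the local weights on $\widetilde X$ are $2\alpha_i$ and $w_j-w_i$ for $j\ne i$.

The map $\widetilde X\dashrightarrow Z$ is a crepant morphism near the exceptional planes, and it embeds each of them linearly. It sends $P_i$ to a $k'$-point of $\Lambda_{w_i}$. This is a base point of a cyclotomic subsystem, hence a smooth point of $Z$. So the map is a local isomorphism at $P_i$, and no other point of an exceptional plane has the same image.

The $w_i$ are not all equal. If $w_1=w_2\ne w_3$, the image of $\Pi$ contains $\Lambda_{w_1}$. It therefore contains the image of a conjugate of $P_3$ lying on another plane, which is impossible. So the $w_i$ are distinct. Each $\Lambda_w$ then contains three distinct points of $Z$, the images of conjugates of $P_1,P_2,P_3$. As $Z$ is cut out by quadrics, $\Lambda_w\subset Z$. Hence each $P_i$ has a local weight $0$. This gives $\alpha_i=0$ for all $i$, a contradiction.

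\smallskip
\emph{Suppose that $X$ is Gorenstein.} The class $-K_X$ is not divisible in $\Pic(X_{\bar k})$. Indeed, a proper divisor of it would have $h^0\ge3$ and, by Proposition \ref{fano}(ii), would contain a small cyclotomic system.

By \cite{Na} (see also \cite[\S6]{P2}), $X_{\bar k}$ deforms to a smooth Fano threefold with the same Picard group, intersection form and canonical class. Let $\rho$ be the Picard number. If $\rho=1$, then $d\le22$ \cite{IP}. As $d=2h_1-6$, we get $t=7$ and $h_1=14$.

Let $\rho>1$. The group $\Gamma$ acts on the Picard lattice with invariants of rank $1$. By \cite[Theorem 1.2]{P2}, this implies that $\rho\le4$ and $d\in\{12,20,24,28,30,48\}$, and that $-K_X$ is divisible by $2$ if $d=48$. Since $\Gamma$ acts non-trivially on the lattice $\Pic(X_{\bar k})/\ZZ K_X$ of rank $\le3$, we have $t\in\{8,9,12\}$. As $h_1\ge2t$ and $h_1\equiv0$ or $1\bmod t$, the triple $(t,d,h_1)$ is $(8,28,17)$ or $(9,30,18)$.

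In all three cases $n=2$, and Lemma \ref{two}(a) excludes $t=7,9$. Let $t=8$. As in Lemma \ref{minimal}, $-K_X$ is very ample. A base point of $W$ on $X$ would be the coordinate point of weight $0$, which is invariant. So $W$ is free on $X$, and $X=Z$.

By \cite{P2}, the smoothing is the blow-up of a quadric along a rational normal quartic. We have $-K_X=M_1+M_2$, where $M_1,M_2$ come from the two contractions onto quadrics and are interchanged by $\Gamma$. By semicontinuity, $h^0(X,M_i)\ge5$. Linearize the $M_i$ over the quadratic extension of $k$. Since $\dim W^G=1$, the space $H^0(M_1)$ has a non-zero weight $a$. If $h$ generates $H$, then $H^0(M_2)$ has the weights $ah$ and $ah^3$. So $W$ has the weights $a(1+h)$ and $a(1+h^3)$. With $\sqrt2=h+h^{-1}$,
\[
(1+h)^8=-68-48\sqrt2\ne-68+48\sqrt2=(1+h^3)^8.
\]
Thus the two summands of $W$ are not isomorphic, against Lemma \ref{two}(b).
\end{proof}

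\begin{proof}[Proof of Theorem \ref{rc}]
We no longer assume $(*)$. An integer outside $\{1,2,3,4,6\}$ has a divisor $t$ equal to $8$, $9$, $12$ or a prime $\ge5$. Choose a Galois element acting on $\widehat G$ with order $t$. In the procyclic group that it generates, keep only the factors at the primes dividing $t$, and replace $k$ by their fixed field. Now $(*)$ holds. If some cyclotomic system is small, apply Proposition \ref{small}. Otherwise apply Proposition \ref{klein}(a) to $Z$, using Lemma \ref{minimal} and Proposition \ref{n1}. In both cases $t=5$, and (i) or (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The two hypersurfaces of Theorem \ref{rc} are smooth, so they are not rational \cite{CG,IM}. This proves that the condition is necessary. Conversely, if it holds, some two-dimensional $k$-torus has a $k$-point of order $\ell$, and such a torus is rational (see \cite{S1,DI}). Translation by this point gives an element of order $\ell$ in $\Cr_2(k)\subset\Cr_3(k)$.
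\end{proof}

\section{The case of the complex field}
We prove Corollary \ref{complex}. Let $\ZZ/\ell\rtimes\ZZ/t$ act faithfully on a smooth projective rationally connected threefold $X$ over $\CC$. Put $k=\CC((s))$, and twist both $X_k$ and the normal subgroup $\ZZ/\ell$ by the cyclic extension $k(s^{1/t})/k$. We obtain a group scheme $G$ with $t(G)=t$ acting on a form of $X_k$.

If $t\notin\{1,2,3,4,6\}$, Theorem \ref{rc} shows that $X$ is birational to one of the two Klein threefolds over $\bar k$, and hence over $\CC$. In particular $X$ is not rational.

Conversely, let $t\in\{1,2,3,4,6\}$. Then $\ZZ/t$ acts on the torus with cocharacter lattice $\ZZ[\zeta_t]$, which has dimension at most $2$. Its group of $\ell$-torsion points contains a stable subgroup of order $\ell$ on which $\ZZ/t$ acts faithfully. This gives the required embedding. \qed

\end{document}
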